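\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RCW}{\mathrm{RCW}}
\newcommand{\DCW}{\mathrm{DCW}}
\newcommand{\RSG}{\mathrm{RSG}}
\newcommand{\DSG}{\mathrm{DSG}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title{Optimal Constants in the Solidarity of Spectral Gaps\\ for Component-Wise Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L^2$ spectral gaps of the random-scan and deterministic-scan versions of a component-wise Markov chain are known to be comparable under a block-wise contraction condition. We determine the best constants in both directions, for every number of blocks $d\ge3$ and every value of the contraction parameter. For Gibbs samplers the result is
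$|\eta_{\DSG}-d\eta_{\RSG}|\le\cos(\pi/d)\,d\eta_{\RSG}$.
The lower bound on the deterministic-scan gap needs only that the local spectra stay away from $-1$. The upper bound holds, with its best constant, for arbitrary reversible updates. We also bound the deterministic-scan gap by the gap of the random-scan Gibbs sampler, losing only the first power of the local gap. Gaussian targets with overrelaxation updates show that none of the constants can be improved.
\end{abstract}

\section{Introduction}

A component-wise Markov chain Monte Carlo algorithm samples from a distribution $\Pi$ on a product of $d\ge2$ blocks by moving one block at a time. Let $K_j$ be a $\Pi$-reversible kernel that changes only block $j$, such as a conditional Metropolis--Hastings step, and let $P_j$ be the Gibbs update of that block. The random-scan and deterministic-scan kernels are
\[
P_{\RCW}=\frac1d\sum_{j=1}^dK_j,\qquad P_{\DCW}=K_d\cdots K_1 .
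\]
Their Gibbs versions $P_{\RSG}$ and $P_{\DSG}$ use $P_j$ in place of $K_j$. The spectral gap of a kernel $K$ is $1-\|K-\Pi\|$, with the operator norm of $L^2(\Pi)$. We denote the four gaps by $\eta_{\RCW},\eta_{\DCW},\eta_{\RSG},\eta_{\DSG}$. A sweep costs $d$ updates, so the ratio $\eta_{\DCW}/(d\eta_{\RCW})$ compares the scans at equal cost.

For Gibbs samplers, the two gaps are positive together \cite{CLM}, and Gaitonde and Mossel \cite{GM} related them polynomially. Two-component samplers were compared exactly in \cite{QJ}. Since the $P_j$ are orthogonal projections, linear comparisons follow from the detectability lemma \cite{AAV} and the quantum union bound \cite{Gao,OV}, as observed in \cite{K}. Feshchenko \cite{F} studied the largest norm of a product of $d$ projections given the norm of their average. In our normalization, he found the first-order constant $1-\cos(\pi/d)$, with an error term quadratic in the gap, and he solved the case $d=3$.

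Kwon, Jones and Qin \cite{KJQ} treated general updates under the block-wise contraction condition
\begin{equation}\label{eq:bc}
\|K_j-P_j\|\le\lambda_0<1,\qquad j=1,\dots,d.
\end{equation}
They proved $\eta_{\DCW}\ge(1-\lambda_0)^2\eta_{\RCW}/\{8(d+1)(1+\lambda_0)\}$ and a converse that is quadratic in $\eta_{\DCW}$. The best linear bounds we know of under \eqref{eq:bc} are those of Kwon \cite{K}:
\begin{equation}\label{eq:kwon}
\frac{1-\lambda_0}{2\{2/d+(1+\lambda_0)^2(d-1)\}}\,\eta_{\RCW}\le\eta_{\DCW}\le\frac{2d}{1-\lambda_0}\,\eta_{\RCW}.
\end{equation}
That paper also treats positive semidefinite updates without \eqref{eq:bc}. Its examples show that the upper constant is approached as $d\to\infty$, and they come within a factor of about $4\pi^2$ of the lower one.

This paper finds the exact constants. We assume that
\begin{equation}\label{eq:spec}
\Spec(K_j)\subset[-\lambda,\lambda']\cup\{1\}\quad(j=1,\dots,d),\qquad 0\le\lambda\le\lambda'\le1.
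\end{equation}
Condition \eqref{eq:bc} gives \eqref{eq:spec} with $\lambda=\lambda'=\lambda_0$. With $\lambda'=1$ only the negative spectrum is restricted, and with $\lambda=\lambda'=1$ there is no restriction. Put
\[
\kappa_-=\kappa_-(d,\lambda)=\frac{2(1-\lambda)}{(1+\lambda)^2\cot^2\frac{\pi}{2d}+(1-\lambda)^2}.
\]

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:spec} with $\lambda<1$. If $d\ge3$, then
\[
\eta_{\DCW}\ge\kappa_-\,d\eta_{\RCW}.
\]
If $d=2$, then $\eta_{\DCW}\ge2\kappa_-\eta_{\RCW}/(1+\kappa_-\eta_{\RCW})$.
\end{theorem}

For large $d$ this exceeds the lower bound in \eqref{eq:kwon} by the factor $\pi^2$. The comparison with the Gibbs sampler improves by more than a constant. The bound in \cite[Corollary 1.2]{KJQ} contains $(1-\lambda_0)^3$, and combining \eqref{eq:kwon} with the random-scan comparison of \cite{QJW,KJQ} gives $(1-\lambda_0)^2$. The correct power is the first.

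\begin{theorem}\label{thm:gibbs}
Assume \eqref{eq:bc}, and put $x=(1+\lambda_0)\kappa_-(d,\lambda_0)\,d\eta_{\RSG}$. Then
\[
\eta_{\DCW}\ge\frac{x}{1+x/2}\ge\frac{2(1-\lambda_0)}{3d}\,\eta_{\RSG}.
\]
If $d$ is odd, then $\eta_{\DCW}\ge x$.
\end{theorem}

The constant in the opposite direction solves a finite-dimensional problem. Call $\rho$ \emph{admissible} if $\rho=(1+k)/(1-k)$ for some $k\in[-\lambda,\lambda']$ with $|k|<1$. For admissible $\rho_1,\dots,\rho_d$ and nonzero $y=(y_0,\dots,y_d)\in\R^{d+1}$ with $y_0=y_d=0$, define
\[
\mathcal R(\rho,y)=\frac{\sum_{j=1}^d(1+\rho_j)(y_j-y_{j-1})^2}{\sum_{j=1}^d\{\rho_j(y_j-y_{j-1})^2+\rho_j^{-1}(y_j+y_{j-1})^2\}},
\qquad \kappa_+(d,\lambda,\lambda')=\sup_{\rho,y}\mathcal R(\rho,y).
\]

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:spec}. Then
\[
\eta_{\DCW}\le\kappa_+(d,\lambda,\lambda')\,d\eta_{\RCW}.
\]
The constant is at most $2/(1-\lambda)$, and strictly smaller if $\lambda'<1$. Moreover,
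\[
\kappa_+(d,0,0)=1+\cos\frac\pi d,\qquad \kappa_+(d,1,1)=\frac{1+\sqrt{1+(2d-3)^2}}2<d.
\]
\end{theorem}

The last value applies to all reversible updates, so this direction of solidarity needs no hypothesis. For Gibbs samplers the two directions combine as follows.

\begin{corollary}\label{cor}
For every target and every $d\ge2$,
\[
\Bigl(1-\cos\frac\pi d\Bigr)d\eta_{\RSG}\le\eta_{\DSG}\le\Bigl(1+\cos\frac\pi d\Bigr)d\eta_{\RSG}.
\]
\end{corollary}

All of these constants are optimal, already under \eqref{eq:bc}.

\begin{theorem}\label{thm:sharp}
Fix $d\ge2$ and $0\le\lambda\le\lambda'\le1$. Each of the following holds along some sequence of Gaussian targets on $\R^d$, with reversible updates satisfying \eqref{eq:spec} and positive gaps tending to zero.
\begin{enumerate}
\item[(a)] (For $\lambda<1$.) $\|K_j-P_j\|=\lambda$, $\ \eta_{\DCW}/(d\eta_{\RCW})\to\kappa_-$, and $\eta_{\DCW}/(d\eta_{\RSG})\to(1+\lambda)\kappa_-$.
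\item[(b)] $\|K_j-P_j\|\le\lambda'$ and $\eta_{\DCW}/(d\eta_{\RCW})\to\kappa_+(d,\lambda,\lambda')$.
\end{enumerate}
\end{theorem}

Like \cite{GM,KJQ,K}, the proofs follow the loss of squared norm along a sweep. Here the sweep is cut at its midpoint, each half is controlled by a sharp weighted inequality, and the halves are joined after an optimization over scale. The last step is what makes the constants exact for gaps that are not small. Section~\ref{sec:main} proves the inequalities, and Section~\ref{sec:gauss} proves Theorem~\ref{thm:sharp}. The computational lemmas are proved in the appendices.

\section{Notation and problem setup}\label{sec:setup}

The blocks are Polish spaces, and $\Pi$ is not a point mass. Let $H$ be the real Hilbert space of mean-zero functions in $L^2(\Pi)$. The $K_j$ are self-adjoint contractions of $H$, the $P_j$ are orthogonal projections, and $K_jP_j=P_jK_j=P_j$. Write $D=K_d\cdots K_1$, so that $\eta_{\DCW}=1-\|D\|$ on $H$. Put
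\[
\omega=1+\lambda,\qquad r=\frac{1-\lambda}{1+\lambda},\qquad\theta=\frac\pi{2d},\qquad
\|b\wedge z\|^2=\|b\|^2\|z\|^2-\ip bz^2 .
\]
For a unit vector $u$, the projection onto its span is written $uu^\top$.

We attach a quadratic form $\E_j$ to each update, in one of two settings.
\begin{enumerate}
\item[(I)] $-\lambda I\le K_j\le I$, and $\E_j(z)=\ip z{(I-K_j)z}$.
\item[(II)] $K_jP_j=P_jK_j=P_j$ and $\|K_j-P_j\|\le\lambda$, and $\E_j(z)=\omega\|(I-P_j)z\|^2$.
\end{enumerate}
In both settings, let $\gamma=\inf_{\|z\|=1}\sum_j\E_j(z)$. In setting (I),
\begin{equation}\label{eq:abs}
d\eta_{\RCW}=\min\{\gamma,\gamma^-\},\qquad\gamma^-=\inf_{\|z\|=1}\sum_j\ip z{(I+K_j)z}\ge d(1-\lambda).
\end{equation}
In setting (II), $\gamma=\omega d\eta_{\RSG}$. Testing with a nonconstant function of a single block shows that component-wise chains satisfy $\gamma\le\omega$ in both settings. The lemmas and the proposition of Section~\ref{sec:main} use no Markov structure: they hold for self-adjoint operators on any real Hilbert space.

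\section{Between the two scans}\label{sec:main}

\subsection{From the random scan to the deterministic scan}

In this subsection $\lambda<1$ and $\kappa=\kappa_-$. From $\kappa\omega=2r/(\cot^2\theta+r^2)$ and the definition of $\kappa$, we have
\begin{equation}\label{eq:kap}
2r\sin^2\theta\le\kappa\omega\le1-\cos\frac\pi d,\qquad\text{and}\qquad \kappa\le\frac{1-\lambda}2\ \text{ if }d\ge3 .
\end{equation}
In particular, $\kappa\le1$, and $\kappa\omega\le1-\lambda$ if $d\ge3$. Define the increasing weights
\[
c_0=0,\qquad c_n=\frac{2r\tan\theta}{r\tan\theta+\cot2n\theta}\quad(1\le n\le d/2).
\]
For odd $d$, $c_{(d-1)/2}=1-\lambda$. For even $d$, $c_{d/2}=2$, and $c_{d/2-1}\le2/3$ because $\tan2\theta\ge2\tan\theta$.

The first lemma is a weighted form of the discrete Wirtinger inequality \cite{FTT}. It and the next lemma are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:step}
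In either setting, for $1\le n\le d/2$, every $j$ and all $b,z\in H$,
\[
2\kappa\E_j(z)+c_{n-1}\|b-z\|^2\le\|b\|^2-\|K_jb\|^2+c_n\|K_jb-z\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:half}
In either setting, let $b$ be obtained from $b_0$ by applying, in any order, the operators $K_j$, $j\in J$, where $|J|=n\le d/2$. For every $z$,
\begin{equation}\label{eq:half}
2\kappa\sum_{j\in J}\E_j(z)\le\|b_0\|^2-\|b\|^2+c_n\|b-z\|^2 .
\end{equation}
If $c_n\le1$, $\|b_0\|=\|z\|=1$ and $b\ne0$, then, with $\ell=1-\|b\|^2$,
\begin{equation}\label{eq:scaled}
2\kappa\sum_{j\in J}\E_j(z)\le\ell+(c_n-\ell)\frac{\|b\wedge z\|^2}{\|b\|^2}\le\ell+c_n\|b\wedge z\|^2 .
\end{equation}
\end{lemma}

We now join the two halves. From here on, $f$ and $g$ are unit vectors and $\sigma=\ip g{Df}$.

\begin{lemma}\label{lem:join}
\begin{enumerate}
\item[(a)] Let $d=2m$ and $\sigma>0$. Put $a=K_m\cdots K_1f$, $b=K_{m+1}\cdots K_dg$ and $\nu=(\|a\|^2+\|b\|^2)/2$. In either setting, $\nu\ge\sigma$ and $\kappa\gamma\le2(1-\sigma)/(1+\nu)$.
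\item[(b)] Let $d$ be odd and $\sigma>\lambda$. In setting (II), $\kappa\gamma\le1-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\sigma=\ip ab\le\nu$. Let $z=(a+b)/2$, so that $2\|z\|^2=\nu+\sigma>0$. Apply \eqref{eq:half} with $b_0=tf$ and with $b_0=tg$, and add:
\[
2\kappa\gamma\|z\|^2\le2t^2(1+\nu)-8t\|z\|^2+4\|z\|^2 .
\]
The choice $t=2\|z\|^2/(1+\nu)$ gives the claim.

(b) Let $m=(d+1)/2$, $P=P_m$, $a=K_{m-1}\cdots K_1f$ and $b=K_{m+1}\cdots K_dg$. Then
\[
\sigma=\ip{K_ma}b\le\ip{Pa}{Pb}+\lambda\|(I-P)a\|\,\|(I-P)b\|,
\]
so $\ip{Pa}{Pb}>0$. Let $z$ be the unit vector along $P(a+b)$, so that $\E_m(z)=0$. The components of $Pa$ and $Pb$ orthogonal to $z$ are opposite. Hence $\sigma\le\ip az\ip bz+\lambda\|a\wedge z\|\,\|b\wedge z\|$, and
\[
2\sigma\le\|a\|^2+\|b\|^2-(1-\lambda)\bigl(\|a\wedge z\|^2+\|b\wedge z\|^2\bigr).
\]
By \eqref{eq:scaled} with $c_{m-1}=1-\lambda$, the right side is at most $2-2\kappa\sum_j\E_j(z)$.
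\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}, and of Theorem~\ref{thm:lower} for $d=2$]
Let $x=\kappa\gamma$, so that $x\le\kappa\omega\le1$. For even $d$, let $\sigma\uparrow\|D\|$ in Lemma~\ref{lem:join}(a). This gives $x\le2\eta_{\DCW}/(2-\eta_{\DCW})$, that is, $\eta_{\DCW}\ge x/(1+x/2)$, which is trivial when $D=0$. Setting (I) and \eqref{eq:abs} give Theorem~\ref{thm:lower} for $d=2$. Setting (II) with $\lambda=\lambda_0$ gives the first inequality of Theorem~\ref{thm:gibbs} for even $d$.

For odd $d$, either $\|D\|\le\lambda$ and $\eta_{\DCW}\ge1-\lambda\ge x$, or Lemma~\ref{lem:join}(b) gives $\eta_{\DCW}\ge x$. The last inequality of the display follows from $x\le1$ and $\kappa\omega\ge2r\sin^2\theta\ge(1-\lambda)/d^2$.
\end{proof}

For $d\ge3$ we show that a counterexample to Theorem~\ref{thm:lower} can be taken to be of a special form.

\begin{lemma}\label{lem:reduce}
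Let $d\ge3$, and suppose that in setting (I)
\begin{equation}\label{eq:bad}
\sigma>1-\kappa\omega,\qquad\sigma+\kappa\gamma>1 .
\end{equation}
Then any one $K_j$ can be replaced by $\omega uu^\top-\lambda I$, for some unit vector $u$, so that \eqref{eq:bad} holds for the new values of $\sigma$ and $\gamma$.
\end{lemma}

\begin{proof}
Put $a=K_{j-1}\cdots K_1f$, $b=K_{j+1}\cdots K_dg$ and $G=(K_j+\lambda I)/\omega$, so that $0\le G\le I$. Since $\sigma=\omega\ip{Ga}b-\lambda\ip ab>\lambda$, we have $\ip{Ga}b>0$. Define
\[
u=\frac{Ga}{\|Ga\|},\qquad s=\frac{\|Ga\|^2}{\ip{Ga}a}\in(0,1],\qquad\tau=\ip ua\ip ub .
\]
Then $\ip{Ga}b=s\tau$, and $G\ge s\,uu^\top$ by Cauchy--Schwarz. The new values therefore satisfy
\[
\tilde\sigma=\sigma+\omega(1-s)\tau\ge\sigma,\qquad\tilde\gamma\ge\gamma-\omega(1-s).
\]
It remains to check that $\tau\ge\kappa$. We have $\tilde\sigma\le\tau+\lambda\|a\wedge u\|\,\|b\wedge u\|\le\tau+\lambda(1-\tau)$. Hence, by \eqref{eq:kap},
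\[
(1-\lambda)(1-\tau)\le1-\tilde\sigma<\kappa\omega\le(1-\lambda)(1-\kappa).\qedhere
\]
\end{proof}

For even $d$ the last weight $c_{d/2}=2$ is too large for \eqref{eq:scaled}. The next lemma, proved in Appendix~\ref{app:A}, supplies the missing step.

\begin{lemma}\label{lem:plane}
Let $d\ge4$ be even, $c=c_{d/2-1}$ and $K=\omega uu^\top-\lambda I$ with $\|u\|=1$. Suppose that $2\kappa/(1-\lambda)\le\|b\|^2=1-\ell\le1$ and $\|Kb\|^2\ge1/2$. Then, for every unit vector $z$,
\[
2\kappa\omega\|u\wedge z\|^2+(c-\ell)\frac{\|b\wedge z\|^2}{\|b\|^2}\le\|b\|^2-\|Kb\|^2+2\|Kb\wedge z\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $d\ge3$]
By \eqref{eq:abs}, it suffices to prove $1-\|D\|\ge\kappa\gamma$. If this fails, then \eqref{eq:bad} holds for some $f,g$, because $\gamma\le\omega$. After $d$ applications of Lemma~\ref{lem:reduce}, we may assume that $K_j=\omega u_ju_j^\top-\lambda I$ for every $j$. Settings (I) and (II) now agree, with $P_j=u_ju_j^\top$. For odd $d$, Lemma~\ref{lem:join}(b) contradicts \eqref{eq:bad}.

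Let $d=2m\ge4$. Restrict to the span of $f,g,u_1,\dots,u_d$, which is invariant. Then replace $f,g$ by top singular vectors, so that $Df=\sigma g$ and $D^*g=\sigma f$. Neither step decreases $\gamma$ or $\sigma$. By \eqref{eq:kap} and \eqref{eq:bad}, $\sigma^2>1/2$. Put
\[
b=K_{m+2}\cdots K_dg,\qquad b'=K_{m+1}b,\qquad a'=K_m\cdots K_1f .
\]
Since $\sigma=\ip{a'}{b'}$, we have $\|b\|^2\ge\|b'\|^2>1/2$.

We check that $\|b\|^2\ge2\kappa/(1-\lambda)$. Since $\cot^2\theta>5.8$,
\begin{equation}\label{eq:num}
\frac{2\kappa}{1-\lambda}=\frac4{\omega^2\cot^2\theta+(1-\lambda)^2}\le\frac4{6.8+9.6\lambda+6.8\lambda^2}.
\end{equation}
This is at most $1/2$ if $\lambda\ge1/8$. It is also at most $1/2$ if $d\ge6$, since then $\cot^2\theta>13$. In the remaining case, $d=4$ and $\lambda<1/8$, write $g=K_4y/\sigma$ with $y=K_3K_2K_1f$. For every $v$, we have $\|v\|^2-\|K_4v\|^2=(1-\lambda^2)\|v\wedge u_4\|^2$ and $\|K_4v\wedge u_4\|=\lambda\|v\wedge u_4\|$. Thus
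\[
1-\|b\|^2=\lambda^2\frac{\|y\|^2-\sigma^2}{\sigma^2}\le\lambda^2,
\]
and $\|b\|^2>63/64>4/6.8$.

Lemma~\ref{lem:plane} and the first inequality in \eqref{eq:scaled} now give, for every unit vector $z$,
\[
2\kappa\sum_{j>m}\E_j(z)\le1-\|b'\|^2+2\|b'\wedge z\|^2 .
\]
By symmetry, the same holds for the sum over $j\le m$ with $a'$ in place of $b'$. Take $z$ along $a'+b'$. Then $\|a'\wedge z\|=\|b'\wedge z\|\le\|a'-b'\|/2$, and adding the two bounds gives
\[
2\kappa\gamma\le2-\|a'\|^2-\|b'\|^2+\|a'-b'\|^2=2-2\sigma .
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\begin{remark}\label{rem:two}
The denominator for $d=2$ cannot be dropped. Take $\Pi$ uniform on $\{0,1\}^2$ and $K_j=\omega P_j-\lambda I$ with $0<\lambda\le1/3$. Then $2\eta_{\RCW}=\omega$, while $\eta_{\DCW}=1-\lambda<\kappa\omega$.

Nor can $\lambda<1$ be dropped. Take $\Pi$ uniform on $\{(0,0),(1,0),(1,1)\}$, and let $K_j$ flip bit $j$ whenever the result is in the support. Then $\eta_{\RCW}=1/2$, but $P_{\DCW}$ is a permutation.
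\end{remark}

\subsection{From the deterministic scan to the random scan}

We work in setting (I), with $\lambda=1$ allowed. For $\kappa>0$, put
\[
F_\rho(y,y')=\rho(y'-y)^2+\rho^{-1}(y'+y)^2-\kappa^{-1}(1+\rho)(y'-y)^2 .
\]
Then $\kappa\ge\kappa_+$ if and only if
\begin{equation}\label{eq:pos}
\sum_{j=1}^dF_{\rho_j}(y_{j-1},y_j)\ge0\quad\text{for all admissible $\rho_j$ and all $y$ with $y_0=y_d=0$.}
\end{equation}

We first verify the values of $\kappa_+$ in Theorem~\ref{thm:upper}. Omitting the terms $\rho_j^{-1}(y_j+y_{j-1})^2$ gives $\mathcal R<1+1/r=2/(1-\lambda)$. If $\lambda'<1$, the supremum is attained by compactness, so the inequality stays strict.

If every $\rho_j=1$, then $\mathcal R=\sum_j(y_j-y_{j-1})^2/(2\sum_jy_j^2)$, whose maximum is $1+\cos(\pi/d)$. As $\rho=1$ is always admissible, $\kappa_+\ge1$, and $\kappa_+>1$ for $d\ge3$.

Finally, let $\lambda=\lambda'=1$, $\kappa>1$ and $s=\sqrt{1-1/\kappa}$. The arithmetic--geometric mean inequality gives
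\[
F_\rho(y,y')\ge2s|y'^2-y^2|-(|y|+|y'|)^2/\kappa .
\]
If $\max_j|y_j|=1$, the sum in \eqref{eq:pos} is therefore at least $4s-(4d-6)/\kappa$. This value is approached with $y_j=(-1)^j$ for $0<j<d$, $\rho_1=\rho_d=1/s$, and the other $\rho_j\downarrow0$. Hence $\kappa_+(d,1,1)$ solves $4\kappa(\kappa-1)=(2d-3)^2$. In particular, $\kappa_+$ is always finite.

From now on, $\kappa=\kappa_+(d,\lambda,\lambda')$. For $1\le n\le d/2$, define
\[
U_n=\frac12\inf\Bigl\{\sum_{j=1}^nF_{\rho_j}(y_{j-1},y_j):\ y_0=0,\ y_n=1,\ \rho_j\text{ admissible}\Bigr\}.
\]
Prepending a zero to a path shows that $U_n$ is nonincreasing. Also, $U_1\le F_1(0,1)/2<1$. Joining a path to its mirror image and padding with zeros, we get $U_n\ge0$ from \eqref{eq:pos}.

If $d=2n+1$, join a path to its negated mirror image by a step from $1$ to $-1$. This gives $4U_n+F_\rho(1,-1)\ge0$, and letting $\rho\downarrow r$ yields $U_n\ge(1+r)/\kappa-r$. Consequently, the number $c=2/(1-U_{\lfloor d/2\rfloor})$ satisfies
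\begin{equation}\label{eq:c}
c\ge2,\qquad\text{and}\qquad c\ge\frac{\kappa\omega}{\kappa-1}\ \text{ if $d$ is odd.}
\end{equation}
Put $h_0=0$ and $h_n=2/(1+U_n)\in(1,2]$. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:rstep}
Let $K$ be self-adjoint with $\Spec(K)\subset[-\lambda,\lambda']\cup\{1\}$. If $\lambda'\ge1/2$, it is enough that $\Spec(K)\subset[-\lambda,1]$. For $1\le n\le d/2$ and all $w,e\in H$,
\[
\|w\|^2-\|Kw\|^2+h_{n-1}\|Kw-e\|^2\le h_n\|w-e\|^2+2\kappa\ip e{(I-K)e}.
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
If $K_1,\dots,K_d$ satisfy the hypothesis of Lemma~\ref{lem:rstep}, then $1-\|D\|\le\kappa\gamma$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. Let $n=\lfloor d/2\rfloor$, $h=h_n$ and $T=K_n\cdots K_1$, and note that $c=h/(h-1)$. Summing Lemma~\ref{lem:rstep} along $w,K_nw,\dots,T^*w$ gives
\[
\|w\|^2-\|T^*w\|^2-h\|w-e\|^2\le2\kappa\sum_{j\le n}\E_j(e).
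\]
Choose $w=h\{(h-1)I+TT^*\}^{-1}e$, and put $f=T^*w$ and $a=Tf$. (In this proof $f$ and $g$ are not normalized.) Then $w-a=h(w-e)$, $a-e=(h-1)(e-w)$ and $\|f\|^2=\ip wa$. With these identities the inequality becomes
\[
\|f\|^2-\|a\|^2+c\|a-e\|^2\le2\kappa\sum_{j\le n}\E_j(e).
\]
In the same way we obtain $g$ and $b=K_{d-n+1}\cdots K_dg$ satisfying the analogous inequality for the last $n$ operators.

Let $K=K_{n+1}$ if $d$ is odd, and $K=I$ if $d$ is even, so that $\ip g{Df}=\ip b{Ka}$. Write $\E(v)=\ip v{(I-K)v}$, and put
\[
p=\frac{a+b}2,\quad q=\frac{a-b}2,\quad t=\ip pe,\quad\nu=\|p\|^2+\|q\|^2,\quad N=\frac{\|f\|^2+\|g\|^2}2 .
\]
Then $t^2\le\nu\le N$, so $\Lambda=N+(c-1)\nu$ satisfies $ct^2\le\Lambda\le cN$. Averaging the two inequalities gives
\[
\kappa\sum_j\E_j(e)-\kappa\E(e)\ge\Lambda-2ct+c .
\]
If $N=0$, then $\kappa\sum_j\E_j(e)\ge c\ge1-\|D\|$. Otherwise,
\begin{equation}\label{eq:A}
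\kappa\sum_j\E_j(e)-\kappa\E(e)\ge c-\frac{c^2t^2}\Lambda\ge\frac{\Lambda-ct^2}N .
\end{equation}

For odd $d$, the decomposition $p=te+(p-te)$ and \eqref{eq:c} give
\[
\E(p)\le\kappa t^2\E(e)+\frac\kappa{\kappa-1}\E(p-te)\le\kappa N\E(e)+c(\|p\|^2-t^2).
\]
For even $d$ the final bound is trivial, since $\E=0$. Also,
\[
\|D\|N\ge\ip b{Ka}=\ip p{Kp}-\ip q{Kq}\ge\|p\|^2-\E(p)-\|q\|^2 .
\]
Using $c\ge2$, we conclude that
\[
(1-\|D\|)N\le N+(c-1)\|p\|^2+\|q\|^2-ct^2+\kappa N\E(e)\le\Lambda-ct^2+\kappa N\E(e).
\]
Together with \eqref{eq:A}, this gives $1-\|D\|\le\kappa\sum_j\E_j(e)$. Take the infimum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:abs} and Proposition~\ref{prop:upper}, it remains to show that $\eta_{\DCW}\le\kappa\gamma^-$. If $\lambda\le1/2$, then $\kappa\gamma^-\ge d(1-\lambda)\ge1$.

Otherwise $\lambda'>1/2$. The operators $K_j^\sharp=(1-\lambda)I-K_j$ have spectrum in $[-\lambda,1]$, so Proposition~\ref{prop:upper} applies to them. Their value of $\gamma$ is $\gamma^--d(1-\lambda)$. By telescoping, their product differs from $(-1)^dD$ by at most $d(1-\lambda)$ in norm. Hence
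\[
\eta_{\DCW}\le d(1-\lambda)+\kappa\{\gamma^--d(1-\lambda)\}\le\kappa\gamma^- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\lambda=\lambda'=0$ in Theorems~\ref{thm:lower} and~\ref{thm:upper}. Only the lower bound for $d=2$ is left, and it is trivial if $D=0$. Otherwise, the supremum of $\sigma$ is unchanged if $f$ and $g$ are restricted to the ranges of $P_1$ and $P_2$. Then $\nu=1$ in Lemma~\ref{lem:join}(a), which gives $\eta_{\DSG}\ge2\eta_{\RSG}$.
\end{proof}

\section{Optimality: Gaussian overrelaxation}\label{sec:gauss}

The examples use Adler's overrelaxation \cite{Adler} and the Hermite analysis of Gaussian samplers \cite{Amit}. Overrelaxation was also used for sharpness in \cite{K}. The targets in part (a) are of the kind used in \cite{SY} against cyclic coordinate descent.

Let $n_1,\dots,n_d$ be linearly independent unit vectors in $\R^d$. Let $\Pi$ be the centered Gaussian with precision matrix $(\ip{n_i}{n_j})_{i,j}$, so that $\xi=\sum_jx_jn_j$ is standard normal. Fix $k_j\in[-\lambda,\lambda']$ with $|k_j|<1$, and put $\rho_j=(1+k_j)/(1-k_j)$. The kernel $K_j$ replaces $x_j$ by
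\[
\mu_j+k_j(x_j-\mu_j)+\sqrt{1-k_j^2}\,Z,
\]
where $\mu_j$ is the conditional mean and $Z$ is standard normal. It is reversible.

Put $T_j=I-(1-k_j)n_jn_j^\top$. Then $K_j$ maps $\exp(\ip v\xi-\|v\|^2/2)$ to the same function with $T_jv$ in place of $v$. Identify Hermite polynomials of degree $m$ with symmetric $m$-tensors. On these, $K_j$ acts as $T_j^{\otimes m}$. It follows that \eqref{eq:spec} holds, that $\|K_j-P_j\|=|k_j|$, and that
\[
\eta_{\DCW}=1-\|T_d\cdots T_1\|,\qquad d\eta_{\RCW}\le\gamma_1,
\]
where $\gamma_1$ is the least eigenvalue of $\sum_j(I-T_j)$.

Fix a unit vector $n_0$ and affinely independent $s_1,\dots,s_d\in V=n_0^\perp$. Take $n_j$ along $n_0+\varepsilon s_j$ and let $\varepsilon\downarrow0$. For $v\in V$, write $t(v)=(\ip{s_j}v)_{j=1}^d$. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:gauss}
Define positive definite quadratic forms on $\R^d$ modulo constant vectors by
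\[
\mathcal G(t)=\min_z\sum_j(1-k_j)(t_j+z)^2,\qquad
\mathcal L(t)=\min_{z_0}\sum_j(1-k_j^2)(t_j+z_{j-1})^2,
\]
where $z_j=z_{j-1}-(1-k_j)(t_j+z_{j-1})$. Then
\[
\frac{\gamma_1}{\varepsilon^2}\to\min_{\|v\|=1}\mathcal G(t(v)),\qquad\frac{2\eta_{\DCW}}{\varepsilon^2}\to\min_{\|v\|=1}\mathcal L(t(v)).
\]
If every $k_j=-\lambda$, then $d\eta_{\RCW}/\gamma_1\to1$ and $d\eta_{\RSG}=\gamma_1/\omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Every linear functional on $\R^d$ modulo constants has the form $\phi_y(t)=\sum_jt_j(y_j-y_{j-1})$ with $y_0=y_d=0$. We compute the dual forms $\mathcal G^*(y)=\sup_t\phi_y(t)^2/\mathcal G(t)$ and $\mathcal L^*(y)=\sup_t\phi_y(t)^2/\mathcal L(t)$. First,
\[
\mathcal G^*(y)=\sum_j\frac{(y_j-y_{j-1})^2}{1-k_j}=\frac12\sum_j(1+\rho_j)(y_j-y_{j-1})^2 .
\]
The variables $a_j=t_j+z_{j-1}$ range freely over $\R^d$, and summation by parts gives $\phi_y(t)=\sum_ja_j(k_jy_j-y_{j-1})$. Therefore
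\[
\mathcal L^*(y)=\sum_j\frac{(k_jy_j-y_{j-1})^2}{1-k_j^2}=\frac14\sum_j\{\rho_j(y_j-y_{j-1})^2+\rho_j^{-1}(y_j+y_{j-1})^2\},
\]
where the cross terms have telescoped. So $\mathcal G^*/(2\mathcal L^*)=\mathcal R(\rho,\cdot)$. By duality, $\mathcal L/(2\mathcal G)$ has the same minimum and maximum as $\mathcal R(\rho,\cdot)$.

By the choice of the $s_j$, the map $v\mapsto t(v)$ can be any isomorphism from $V$ onto $\R^d$ modulo constants. For (b), choose it so that $\mathcal L(t(v))=\|v\|^2$. Then $\eta_{\DCW}/\gamma_1\to\max_y\mathcal R(\rho,y)$, which can be made arbitrarily close to $\kappa_+$. Now use $d\eta_{\RCW}\le\gamma_1$ and Theorem~\ref{thm:upper}.

For (a), take every $k_j=-\lambda$, so that $\rho_j=r$, and choose $\mathcal G(t(v))=\|v\|^2$. Then $\eta_{\DCW}/\gamma_1\to\min_y\mathcal R(\rho,y)$. The largest value of $\sum_j(y_j+y_{j-1})^2/\sum_j(y_j-y_{j-1})^2$ is $\cot^2\theta$, attained at $y_j=\sin(\pi j/d)$. The minimum is therefore $r(1+r)/(r^2+\cot^2\theta)=\kappa_-$. The last sentence of Lemma~\ref{lem:gauss} completes the proof.
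\end{proof}

\section{Final Remarks}

For $d\ge3$, the infimum and supremum of $\eta_{\DCW}/(d\eta_{\RCW})$ under \eqref{eq:spec}, or under \eqref{eq:bc}, are exactly $\kappa_-$ and $\kappa_+$. Theorem~\ref{thm:gibbs} can replace \cite[Corollary 1.2]{KJQ} in applications. For block Metropolis-adjusted Langevin updates, it makes the gap bound of \cite[Proposition 5.2]{KJQ} linear in the step size instead of cubic.

Two cases are sharp only as the gaps tend to zero: Theorem~\ref{thm:lower} for $d=2$, and Theorem~\ref{thm:gibbs} for even $d$. In both, the denominator is at most $1+\sin^2(\pi/2d)$. We have not determined the full set of attainable pairs $(\eta_{\RCW},\eta_{\DCW})$. When $\eta_{\DCW}$ is large, the nonlinear bound $\eta_{\DCW}/(2-\eta_{\DCW})\le d\eta_{\RCW}/(1-\lambda_0)$ of \cite{K} can be stronger than any linear one.

\appendix
\section{Proofs for Section~\ref{sec:main}}\label{app:A}

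\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $c=c_{n-1}$ and $c'=c_n$. Let $\varphi=\arctan(r\tan\theta)$, $\psi=2(n-1)\theta-\varphi$ and $\psi'=\psi+2\theta$. Both $\psi$ and $\psi'$ lie in $(-\pi/2,\pi/2)$. The subtraction formula for the tangent gives
\[
c=\kappa\omega(r+\cot\theta\tan\psi),\qquad c'=\kappa\omega(r+\cot\theta\tan\psi').
\]
For vectors $\alpha,\alpha'$ we have $(\lambda\alpha+\alpha')/\omega=\{(\alpha+\alpha')+r(\alpha'-\alpha)\}/2$. Using this and $r=\kappa\omega(\cot^2\theta+r^2)/2$, we obtain
\begin{align}
&r\|\alpha'-\alpha\|^2+c'\|\alpha'\|^2-c\|\alpha\|^2-2\kappa\omega\Bigl\|\frac{\lambda\alpha+\alpha'}\omega\Bigr\|^2\notag\\
&\quad=\kappa\omega\cot\theta\Bigl\{\frac{\cot\theta}2\|\alpha'-\alpha\|^2-\frac{\tan\theta}2\|\alpha'+\alpha\|^2+\tan\psi'\,\|\alpha'\|^2-\tan\psi\,\|\alpha\|^2\Bigr\}\notag\\
&\quad=\kappa\omega\cot\theta\,\frac{\|\alpha\cos\psi'-\alpha'\cos\psi\|^2}{\sin2\theta\cos\psi\cos\psi'}\ge0 .\label{eq:sq}
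\end{align}

\emph{Setting (I).} Let $E=I-K_j$, so that $0\le E\le\omega I$, and let $s=\ip b{Eb}-\|Eb\|^2/\omega\ge0$. Then
\begin{align*}
\|b\|^2-\|K_jb\|^2&=2s+r\|Eb\|^2,\\
\E_j(z)&\le\ip b{Eb}+2\ip{Eb}{z-b}+\omega\|z-b\|^2=s+\omega\|b-Eb/\omega-z\|^2 .
\end{align*}
Apply \eqref{eq:sq} with $\alpha=b-z$ and $\alpha'=K_jb-z$, for which $(\lambda\alpha+\alpha')/\omega=b-Eb/\omega-z$. Since $\kappa\le1$, the lemma follows.

\emph{Setting (II).} On the range of $P_j$ the inequality reduces to $c\le c'$. On its kernel, by the spectral theorem, we must show for $|k|\le\lambda$ that the scalar form
\[
\{1-c+(c'-1)k^2\}b^2-2(c'k-c)bz+\mu z^2,\qquad\mu=c'-c-2\kappa\omega,
\]
is nonnegative. For $k=-\lambda$ this is setting (I), which settles $\lambda=0$. If $\lambda>0$, the cross term at $k=-\lambda$ is nonzero, so $0<\mu\le c'$. The discriminant
\[
\Delta(k)=(c'k-c)^2-\mu\{1-c+(c'-1)k^2\}
\]
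is then convex in $k$, and $\Delta(\lambda)\le\Delta(-\lambda)\le0$. Hence $\Delta\le0$ on $[-\lambda,\lambda]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Summing Lemma~\ref{lem:step} along the trajectory gives \eqref{eq:half}. For \eqref{eq:scaled}, let $\psi$ be the angle between $b$ and $z$, and apply \eqref{eq:half} to $tb_0$ with $t=\ip bz$. The resulting bound is
\[
t^2\ell+c_n\|tb-z\|^2=c_n\sin^2\psi+\{\ell(1-\ell)+c_n\ell^2\}\cos^2\psi\le\ell+(c_n-\ell)\sin^2\psi .
\]
Finally, $c_n-\ell\le c_n(1-\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Both sides are restrictions to the unit sphere of quadratic forms in $z$. Enlarging the space if necessary, choose a plane containing $u$ and $b$, and hence $Kb$. Both forms split along this plane and its orthogonal complement. On the complement, the claim is $2\kappa\omega+c\le1+\|Kb\|^2$. This holds because $2\kappa\omega\le2-\sqrt2$ and $c\le2/3$.

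In the plane, write $u=(1,0)$, $b=\beta(\cos A,\sin A)$ and $z=(\cos B,-\sin B)$. Put
\[
p=\sin B\cos A,\qquad q=\cos B\sin A,\qquad w=\sin B\sin A .
\]
The claim becomes
\[
2\kappa\omega(p^2+w^2)+(c-1+\beta^2)(p+q)^2\le\beta^2\{(1-\lambda^2)(q^2+w^2)+2(p-\lambda q)^2\}.
\]
Let $\beta_0^2=2\kappa/(1-\lambda)$. Since $2\kappa\omega=\beta_0^2(1-\lambda^2)\le\beta^2(1-\lambda^2)$, the terms in $w^2$ may be dropped. What remains is affine in $\beta^2$, so it suffices to check $\beta^2=1$ and $\beta^2=\beta_0^2$.

At $\beta^2=1$ it is \eqref{eq:sq} with $n=d/2$, $\alpha=p+q$ and $\alpha'=p-\lambda q$. At $\beta^2=\beta_0^2$ it reads
\[
(c-1+\beta_0^2)(p+q)^2\le\frac{\beta_0^2}2\{(1-\lambda)^2(p+q)^2+(1+\lambda)^2(p-q)^2\}.
\]
So it suffices that $c+\beta_0^2(1+2\lambda-\lambda^2)/2\le1$. Here $c\le2/3$. By \eqref{eq:num}, the second term is at most $1/3$, because $12.8\lambda^2-2.4\lambda+0.8>0$.
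\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rstep}]
By the spectral theorem we may take $K=k$ scalar. Write $h=h_{n-1}$ and $h'=h_n$, so that $h\le h'$. This settles $k=1$, and $k=-1$ follows by continuity. For $|k|<1$, the right side minus the left side is the quadratic form in $(w,e)$ with matrix
\[
\begin{pmatrix}h'-hk^2-1+k^2&hk-h'\\ hk-h'&h'-h+2\kappa(1-k)\end{pmatrix}.
\]
Its last entry is positive, and its determinant is $(1-k)\Theta(k)$, where
\[
\Theta(k)=2\kappa(h'-hk^2-1+k^2)-(1-k)hh'-(1+k)(h'-h).
\]
We must show that $\Theta(k)\ge0$.

First let $k\in[-\lambda,\lambda']$ and $\rho=(1+k)/(1-k)$. Write $F_\rho(y,y')=A(y^2+y'^2)+2Byy'$, where
\[
A=\rho+\rho^{-1}-\frac{1+\rho}\kappa,\qquad B=\rho^{-1}-\rho+\frac{1+\rho}\kappa .
\]
If $n=1$, then $h=0$, and substituting $h'=2/(1+U_1)$ gives
\[
\Theta(k)=\tfrac12\kappa h'(1-k^2)(A-2U_1).
\]
This is nonnegative by the definition of $U_1$. If $n\ge2$, extending a path by one step and rescaling shows that
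\[
2U_{n-1}y^2+F_\rho(y,y')-2U_ny'^2\ge0
\]
for $yy'\ne0$, and hence for all $y,y'$. The determinant of this form is therefore nonnegative. Substituting $U_{n-1}=2/h-1$ and $U_n=2/h'-1$ gives
\[
0\le(A+2U_{n-1})(A-2U_n)-B^2=\frac{8\,\Theta(k)}{\kappa(1-k^2)hh'} .
\]

Now let $1/2\le\lambda'<k<1$. If $n=1$, then $\Theta'=4\kappa k-h'\ge0$ on $[1/2,1]$, so $\Theta(k)\ge\Theta(\lambda')\ge0$. If $n\ge2$, then $h>1$ and $\Theta$ is concave. Since $\Theta(\lambda')\ge0$ and $\Theta(1)=2(\kappa-1)(h'-h)\ge0$, again $\Theta(k)\ge0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:B}

Let $B_\varepsilon$ be a smooth family of matrices with $\ker B_0\neq\{0\}$. The least eigenvalue of $B_\varepsilon^\top B_\varepsilon$ is
\[
\varepsilon^2\min\{\|B_0'v+B_0w\|^2:\ v\in\ker B_0,\ \|v\|=1,\ w\text{ arbitrary}\}+o(\varepsilon^2).
\]
Indeed, the test vectors $v+\varepsilon w$ give the upper bound. Conversely, any unit vector $f$ with $\|B_\varepsilon f\|=O(\varepsilon)$ has the form $v+\varepsilon w$ with $v\in\ker B_0$ and $w$ bounded.

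Apply this to the two sums of squares
\begin{align*}
\sum_j\ip f{(I-T_j)f}&=\sum_j(1-k_j)\ip{n_j}f^2,\\
\|f\|^2-\|T_d\cdots T_1f\|^2&=\sum_j(1-k_j^2)\ip{n_j}{T_{j-1}\cdots T_1f}^2 .
\end{align*}
In both, the kernel at $\varepsilon=0$ is $V$. For $f=v+\varepsilon z_0n_0$ and $t=t(v)$, induction on $j$ gives
\[
T_j\cdots T_1f=v+\varepsilon z_jn_0+O(\varepsilon^2),\qquad
\ip{n_j}{T_{j-1}\cdots T_1f}=\varepsilon(t_j+z_{j-1})+O(\varepsilon^2).
\]
This proves the two limits.

Now let all $k_j$ equal a common value $k\in(-1,1)$. Let $g_m(k)$ be the least eigenvalue of $\sum_j(I-T_j^{\otimes m})$ on $(\R^d)^{\otimes m}$, and put
\[
G_0=\min_{\|v\|=1}\min_z\sum_j(t_j(v)+z)^2>0.
\]
We claim that, for fixed $m$,
\begin{equation}\label{eq:gm}
\liminf_{\varepsilon\downarrow0}\varepsilon^{-2}g_m(k)\ge m(1-k)G_0 .
\end{equation}
We may pass to a sequence along which $g_m(k)=O(\varepsilon^2)$. A corresponding unit eigenvector is within $O(\varepsilon)$ of $(n_1^\perp)^{\otimes m}$. So it equals $v+\varepsilon w$ with $v\in V^{\otimes m}$, $\|v\|\to1$ and $w$ bounded.

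For each $j$, consider the $m$ mutually orthogonal subspaces that have $n_j$ in one slot $i$ and $n_j^\perp$ in the other slots. On each of them, $I-T_j^{\otimes m}$ equals $1-k$. The projection of the eigenvector onto the $i$th subspace has norm
\[
\varepsilon\|\iota_i(s_j)v+w_i\|+O(\varepsilon^2).
\]
Here $\iota_i(s)$ contracts slot $i$ with $s$, and $w_i$ is the component of $\iota_i(n_0)w$ in $V^{\otimes(m-1)}$, which does not depend on $j$. Expanding in an orthonormal basis of $V^{\otimes(m-1)}$ gives $\sum_j\|\iota_i(s_j)v+w_i\|^2\ge G_0\|v\|^2$. Summing over $i$ proves \eqref{eq:gm}.

For $k=0$ the $T_j$ are projections, so $g_m(0)$ is nondecreasing in $m$. Thus $d\eta_{\RSG}=g_1(0)=g_1(-\lambda)/\omega$.

Finally, let $k=-\lambda$, so that $\gamma_1\sim\omega G_0\varepsilon^2$, and fix an integer $M\ge\omega/(1-\lambda)$. For all $m\ge M$,
\[
g_m(-\lambda)\ge(1-\lambda)g_m(0)\ge(1-\lambda)g_M(0).
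\]
Apply \eqref{eq:gm} to $g_M(0)$ and to the finitely many $g_m(-\lambda)$ with $m<M$. This gives $\inf_mg_m(-\lambda)\ge(1-o(1))\gamma_1$, and hence $\gamma/\gamma_1\to1$. Since $\gamma^-\ge d(1-\lambda)$, \eqref{eq:abs} gives $d\eta_{\RCW}=\gamma$ for small $\varepsilon$. \qed

\end{document}
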